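# Spontaneous vacuum decay in slow collisions of heavy nuclei: a proof of the supercritical signatures in the full two-center field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Electron-positron pair creation by two bare nuclei on Rutherford trajectories is studied analytically in the limit of small collision velocity $v$. All multipoles of the two-center potential and the rotation of the internuclear axis are retained. For equal charge-to-mass ratios, so is the magnetic field of the nuclei. The diving levels are assumed to reach the continuum one at a time and with nonzero slope. The mean number of pairs is proved to be $2\sum_n[1-\exp(-\int\Gamma_n\,dt)]+O(v^\nu)$ for any $\nu<1/2$, uniformly across the transition to the supercritical regime, with decay rates $\Gamma_n$ that obey the Gamow law. Both signatures of this transition, previously found numerically in the probabilities and in the positron spectra, follow in this limit. The energy dependence of the pair yield at a fixed distance of closest approach is obtained in a closed form with no free parameters.

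## I. INTRODUCTION

The vacuum of quantum electrodynamics (QED) is expected to become unstable in the Coulomb field of a charge above $Z_{\rm cr}\approx173$. The lowest electron level then reaches the negative-energy continuum [1]. If it is vacant, it fills while positrons are emitted [2,3]. Such a charge can be assembled for a short time in a collision of two heavy nuclei.

The first estimates of this process used the static approximation, in which the width of the supercritical resonance is integrated along the trajectory [4,5]. Near threshold the width is suppressed by the Coulomb barrier [3,4]. The approximation is still in use [6], but we know of no bound on its error. It omits dynamical pair creation, which adds coherently to the spontaneous process and tends to mask it [7].

A way around this difficulty was proposed in Refs. [8,9]. One compares trajectories with the same distance of closest approach $R_{\min}$ and different values of $\eta=E_{\rm col}/E_0\ge1$. Here $E_{\rm col}$ is the collision energy and $E_0$ is its head-on value. Two features signal the supercritical regime: the pair yield $P$ grows as $\eta\to1$, and so does the peak of the positron spectrum. Popov *et al.* [10] showed that both persist beyond the monopole approximation, using a truncated partial-wave basis without rotational or magnetic coupling. Dulaev *et al.* then added angular distributions [11], the rotational coupling [12], and the magnetic field [13]. These results are numerical and concern selected nuclei and trajectories.

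The available theorems do not cover this problem. Nenciu [14] treated the subcritical adiabatic limit. The closest result is that of Pickl and Dürr [15], who proved that a diving state is emitted with probability tending to one. Their potential is compactly supported and has the product form $\mu(t)A(\mathbf r)$, and the depth of diving is fixed as the limit is taken. There is thus no Coulomb barrier and no regime of partial decay, which is where the signatures appear. A rank-one model of diving was studied in Ref. [16], and adiabatic evolution of resonances away from threshold in Refs. [17,18].

In this work we solve the slow-collision problem for the long-range two-center field, including the regime of partial decay. We prove that the exponentiated static formula gives the total pair yield, with an error that vanishes as a power of the velocity. In particular, as long as only the first level dives,

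$$
1-\tfrac12P(\eta)=\bigl[1-\tfrac12P(1)\bigr]_+^{1/\sqrt{2\eta-1}}+O(\ln^{-2}v),
\tag{1}
$$

where $[x]_+=\max(x,0)$. We also derive the positron spectrum and its ordering in $\eta$. The results are asymptotic, and their scope is discussed in Sec. IV.

We set $\hbar=c=m_e=1$. The letters $C$ and $c$ denote positive constants, and $\langle r\rangle=(1+r^2)^{1/2}$.

## II. THEORY

### A. Formulation

The nuclei have charge numbers $Z_1,Z_2$ and bounded, spherically symmetric charge densities of finite radius. We put $\zeta=(Z_1+Z_2)\alpha$. Let $v$ be the relative velocity at infinity in the head-on collision with the given $R_{\min}$. The nuclear positions $\mathbf X_j$ are then smooth functions of $s=vt$ that do not otherwise depend on $v$. The internuclear distance obeys

$$
\Bigl(\frac{dR}{ds}\Bigr)^2=\Bigl(1-\frac{R_{\min}}R\Bigr)\Bigl[\eta+(\eta-1)\frac{R_{\min}}R\Bigr].
\tag{2}
$$

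The limit $v\to0$ is the limit of large nuclear masses at a fixed mass ratio. As in Ref. [10], the motion starts and ends at a fixed distance $R_0$, at times $t_{\rm in}$ and $t_{\rm out}$. Closest approach occurs at $t=0$. All estimates are uniform in $R_{\min}\in[R_*,R_0)$ and $\eta\in[1,\eta_{\max}]$, for fixed $R_*>0$ and $\eta_{\max}$.

We use the Dirac equation for positrons in the nonrotating center-of-mass frame, so the rotational coupling is included automatically. The Hamiltonian is

$$
H=h+vB,\qquad h=\boldsymbol\alpha\cdot\mathbf p+\beta+U,\qquad U=\sum_jU_j(|\mathbf r-\mathbf X_j|)>0 .
\tag{3}
$$

For equal charge-to-mass ratios we allow the magnetic term $B=-\sum_j\boldsymbol\alpha\cdot(\partial_s\mathbf X_j)U_j$ of Ref. [13]. Otherwise we set $B=0$. In both cases $B$, $\partial_sH$, and $\partial_s^2H$ are $O(\langle r\rangle^{-2})$. In this picture a diving level moves upward and enters the continuum at energy $+1$.

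Let $\mathcal U(t,t')$ be the propagator, $Q$ the spectral projection of $H$ onto $[1,\infty)$, and $\bar Q=1-Q$. The mean number of positrons, weighted by a function $g\ge0$ of their energy, is [19]

$$
N[g]=\bigl\|g(H_{\rm out})^{1/2}Q_{\rm out}\,\mathcal U(t_{\rm out},t_{\rm in})\,\bar Q_{\rm in}\bigr\|_2^2,\qquad P=N[1].
\tag{4}
$$

Here $\|\cdot\|_2$ is the Hilbert–Schmidt norm. Thus $P$ is the total pair-creation probability of Ref. [10], with no basis truncation or energy cutoff.

We call $R$ *critical* if $h-1$ has a square-integrable null vector.

**Assumption.** The distances $R_*$ and $R_0$ are not critical, and there are finitely many critical distances $R_1>R_2>\dots$ between them. At each $R_n$ the null space is a single Kramers doublet, and its normalized vectors $\varphi_0$ satisfy $b_n=-\langle\varphi_0,(\partial_RU)\varphi_0\rangle>0$.

This is the usual picture of diving. For Cm–Cm, for example, calculations give $R_1\approx52$ fm and $R_2\approx20$ fm [6].

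The relevant scales are

$$
\ell=\ln\frac1v,\qquad \omega=\frac{2\pi^2\zeta^2}{\ell^2},\qquad d_n=\frac{\omega}{b_n}.
\tag{5}
$$

At kinetic energy $\omega$ the Gamow factor $\exp(-2\pi\zeta/\sqrt{2\omega})$ equals $v$. The proof rests on the fact that $\omega$ is only logarithmically small, so any power of $1/\omega$ is harmless next to a power of $v$.

We fix a small $\epsilon>0$ and use the following conventions.

- $X\lesssim Y$, or $X=\tilde O(Y)$, means $\|X\|\le Cv^{-C'\epsilon}Y$ with $C'$ independent of $\epsilon$.
- A quantity is *negligible* if it is $O(v^m)$ for every $m$.
- A vector $y$ is *localized* if $\|\langle r\rangle^my\|\le C_mv^{-C'}$ for every $m$, with $C'$ independent of $m$.
- A smooth weight $g\ge0$ is *admissible* if it is constant above energy 2 and $|g^{(j)}|\le C_j\ell^{m_0j}$ for all $j\ge0$ and some fixed $m_0$.

The parameter $\epsilon'>0$ below can be taken arbitrarily small, independently of $\epsilon$.

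### B. Transitions across a gap

We first need a Hilbert–Schmidt version of the usual commutator proof of the adiabatic theorem [20].

**Lemma 1.** Suppose $\lambda_0\in(-1,1)$ stays at a fixed distance from the spectrum of $H$ during $[t',t]$. Let $\Pi$ project onto the spectrum below $\lambda_0$. Then $\|\mathcal U(t,t')\Pi(t')-\Pi(t)\mathcal U(t,t')\|_2\le Cv$.

*Proof.* Put $z=\lambda_0+iy$, $\mathcal R=(H-z)^{-1}$, and

$$
\Xi=\frac1{2\pi}\int_{-\infty}^\infty \mathcal R^2(\partial_sH)\mathcal R\,dy .
$$

Since $\int\mathcal R^2dy=0$, we have $[H,\Xi]=(2\pi)^{-1}\int\mathcal R(\partial_sH)\mathcal R\,dy=\partial_s\Pi$. Hence

$$
\frac d{dt}\,\mathcal U^\dagger(\Pi+iv\Xi)\,\mathcal U=iv^2\,\mathcal U^\dagger(\partial_s\Xi)\,\mathcal U .
\tag{6}
$$

Let $H_0$ be the free Hamiltonian. The potentials and their gradients are bounded, so $\mathcal R^2(H_0-z)^2$ is bounded uniformly in $y$. For multiplication by any $V\in L^2$, this gives

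$$
\|\mathcal R^2V\|_2^2\le C\|V\|_{L^2}^2\int\frac{d^3p}{(1+p^2+y^2)^2}\le \frac{C\|V\|^2_{L^2}}{\langle y\rangle}.
$$

Each term in the integrands of $\Xi$ and $\partial_s\Xi$ contains such a factor, with $V=\partial_sH$ or $\partial_s^2H$, and at least one more resolvent. Thus $\|\Xi\|_2+\|\partial_s\Xi\|_2\le C$. Integrating Eq. (6) over a time $O(1/v)$ proves the lemma. ∎

### C. The Coulomb barrier

We separate the barrier from the core by smearing the nuclei:

$$
h_b=\boldsymbol\alpha\cdot\mathbf p+\beta+U_b,\qquad U_b=\sum_jZ_j\alpha\,\frac{\operatorname{erf}(|\mathbf r-\mathbf X_j|/L)}{|\mathbf r-\mathbf X_j|},\qquad W=U-U_b .
\tag{7}
$$

The length $L\ge R_0$ is fixed and large, so that $0<U_b\le1/4$. The remainder $W$ and its gradient have Gaussian decay. The identity $h=h_b+W$ is exact.

The Hermitian matrices $\beta$ and $i\beta\boldsymbol\alpha\cdot\nabla S$ anticommute for any real function $S$. Therefore

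$$
\begin{aligned}
\operatorname{Re}\langle\beta u,e^S(h_b-E)e^{-S}u\rangle&=\bigl\langle u,[1+\beta(U_b-E)+i\beta\boldsymbol\alpha\cdot\nabla S]u\bigr\rangle\\
&\ge\Bigl\langle u,\Bigl[1-\sqrt{(E-U_b)^2+|\nabla S|^2}\Bigr]u\Bigr\rangle .
\end{aligned}
\tag{8}
$$

With $S=0$, this shows that $h_b$ has no spectrum in $(-3/4,1)$. Let $\Theta_d$ be its spectral projection onto $[1,1+d]$. The next bound is of Agmon type [21].

**Lemma 2.** For small $d$ and every $m$,

$$
\|e^{-r}\Theta_d\|\le Ce^{-(1-\epsilon')\pi\zeta/\sqrt{2d}},\qquad \|\langle r\rangle^{-m}\Theta_d\|\le C_md^m .
\tag{9}
$$

*Proof.* Choose $r_1$ such that $(1-\epsilon')\zeta/r\le U_b\le\epsilon'$ for $r\ge r_1$. Let $S(r)$ be nonincreasing, constant for $r\le r_1$, and zero at infinity, with

$$
S'^2=2(1-\epsilon')\bigl[(1-\epsilon')\zeta/r-(1+2\epsilon')d\bigr]_+\qquad(r>r_1).
$$

For $E\in[1,1+d]$, the last bracket in Eq. (8) is at least $\epsilon'd$ where $S>0$, and at least $-d$ elsewhere.

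Let $\Theta$ be the spectral projection for an interval of length at most $\epsilon'd$ centered at $E$, and put $X=\|e^S\Theta\|$. Insert $u=e^S\Theta w$ in Eq. (8) and take the supremum over unit vectors $w$. Since $h_b-E$ commutes with $\Theta$, we obtain

$$
\epsilon'dX^2-2d\le\tfrac12\epsilon'dX^2 .
$$

Summing over $O(1/\epsilon')$ intervals gives $\|e^S\Theta_d\|\le C$.

Now $\int_0^{\zeta/d}\sqrt{2(\zeta/r-d)}\,dr=\pi\zeta/\sqrt{2d}$, so $S(0)\ge(1-C\epsilon')\pi\zeta/\sqrt{2d}-C$. The first bound follows from $|S'|\le1$, after renaming $\epsilon'$. The second follows from $S\ge c/\sqrt d$ for $r\le\zeta/(2d)$. ∎

We also need to know that slow positrons leave the nuclei.

**Lemma 3.** There is $x_0>0$ with the following property. If $g$ is supported in $[1+x,1+x_0]$, with $x>0$ and $|g^{(j)}|\le C_jx^{-j}$, then for every integer $m\ge1$

$$
\|\langle r\rangle^{-m}e^{-ih_b\tau}g(h_b)\langle r\rangle^{-m}\|\le Cx^{-1}\langle x\tau\rangle^{-m(1-\epsilon')} .
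\tag{10}
$$

*Proof.* We use complex scaling [22] by a small angle $0<\theta\le\theta_0$. Multiplied by $e^{i\theta}$, the scaled operator $h_b-z$ becomes

$$
D_\theta(z)=\boldsymbol\alpha\cdot\mathbf p+\Omega+e^{i\theta}(\beta-z),\qquad \Omega=e^{i\theta}U_b(e^{i\theta}\mathbf r).
$$

Put $w=(L^2+r^2)^{-1/4}$. Then $cw^2\le\operatorname{Re}\Omega\le1/2$, with $c$ independent of $L$. The leading term $\zeta/r$ of $\Omega$ is real, so $|\operatorname{Im}\Omega|\le C\theta\langle r\rangle^{-2}$.

As in Eq. (8),

$$
\operatorname{Re}\langle\beta wu,wD_\theta(1)u\rangle=\bigl\langle wu,[(1-\beta)\cos\theta+\beta\operatorname{Re}\Omega+i\beta\boldsymbol\alpha\cdot\nabla\ln w]\,wu\bigr\rangle .
$$

The diagonal blocks of this matrix are at least $cw^2$ and $1$, and the off-diagonal blocks have norm at most $w^2/2$. For large $L$ the matrix is therefore at least $cw^2/2$. This gives $\|\langle r\rangle^{-1}u\|\le C\|D_\theta(1)u\|$.

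For $z=1+x'+iy$ with $x\le x'\le x_0$ and $0\le y\le x'$, it follows that

$$
-\operatorname{Im}\langle u,D_\theta(z)u\rangle\ge x'\sin\theta\,\|u\|^2-C\theta\bigl(\|D_\theta(z)u\|^2+x'^2\|u\|^2\bigr).
$$

For small $x_0$, this and the same estimate for the adjoint give $\|D_\theta(z)^{-1}\|\le C/(\theta x)$.

Let $A=(\mathbf r\cdot\mathbf p+\mathbf p\cdot\mathbf r)/2$, and let $I_\rho$ project onto $|A|\le\rho$, where $\rho\ge1$. Continue analytically in the scaling parameter to $\theta=\theta_0/\rho$. Since $\|e^{\pm\theta A}I_\rho\|\le C$, we get $\|I_\rho(h_b-z)^{-j}I_\rho\|\le C(C\rho/x)^j$. Stone's formula and $j$ integrations by parts then yield

$$
\|I_\rho e^{-ih_b\tau}g(h_b)I_\rho\|\le C_j\,\frac\rho x\Bigl(\frac\rho{x|\tau|}\Bigr)^j .
$$

Write $g=g_0gg_0$ with a fixed $g_0\in C_c^\infty$. The operator $A^mg_0(h_b)\langle r\rangle^{-m}$ is bounded, because $U_b$ is smooth with bounded derivatives. The terms containing $1-I_\rho$ thus contribute $O(\rho^{-m})$. Choosing $\rho=\langle x\tau\rangle^{1-\epsilon'}$ and $j$ large proves Eq. (10). ∎

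Unless stated otherwise, we take $x=v^\epsilon$ and $\tau_0=v^{-4\epsilon}$. For localized $y$ and $g$ as in Lemma 3, Eq. (10) with large $m$ shows that

$$
\|1_{\{r<v^{3\epsilon}\tau\}}\,e^{-ih_b\tau}g(h_b)y\|\ \text{ is negligible for }\ \tau_0\le\tau\le C/v .
\tag{11}
$$

The integral of $\|e^{-r}e^{-ih_b\tau}g(h_b)y\|$ over $|\tau|>\tau_0$ is also negligible.

### D. The diving level

Representing a resonance by a bound state of a modified Hamiltonian is a familiar idea [7,23]. Here we do so by lifting the bottom of the continuum.

Let $f_0$ be a smooth cutoff equal to 1 on $[-1/2,1+5\epsilon]$ and supported in $[-1,1+6\epsilon]$. Define

$$
f=\sqrt{2\omega}\,f_0\Bigl(\frac{h_b-1}\omega\Bigr),\qquad F=f^2,\qquad \tilde h=h+F,\qquad G=(h_b+F-E)^{-1}.
\tag{12}
$$

The upper continuum of $\tilde h$ starts at or above $1+(1+5\epsilon)\omega$. Lemma 2 gives $fW\lesssim v^{1/2}$. We fix $n$ and write $\Delta=R_n-R$.

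**Lemma 4.** There are $c_0,c_1,\Delta_0>0$ such that the following holds for small $v$.

(a) For $-\Delta_0\le\Delta\le(1+\epsilon)d_n$, the spectrum of $\tilde h$ in $[1-2c_0,1+(1+4\epsilon)\omega]$ is a single doublet $E\in[1-c_0,1+(1+2\epsilon)\omega]$. As $\Delta,v\to0$,

$$
E-1=b_n\Delta\,[1+o(1)]+O(v^{1/3}),
\tag{13}
$$

and its normalized eigenvectors converge along subsequences to null vectors of $h-1$ at $R_n$.

(b) In the window $|\Delta|\le\Delta_0$, $H$ has no spectrum in $[1-2c_0,1-c_0]$. In $(1-c_0,1)$ it has exactly two eigenvalues, counted with multiplicity, at $\Delta=-\Delta_0$, and none at $\Delta=\Delta_0$. Outside the open windows, $H$ has no spectrum in $(1-c_1,1)$.

*Proof.* Take any sequence of configurations with $v\to0$ and $R\to\bar R$. Let $u$ be normalized eigenvectors of $\tilde h$ with eigenvalues $E\le1+(1+4\epsilon)\omega$ tending to 1. They satisfy $u=-GWu$, so $Fu\lesssim v^{1/2}$.

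On the upper continuum of $h_b$ we have $h_b+F-E\ge c(h_b-1)$. A dyadic decomposition in energy and Lemma 2 therefore give $\|\Theta_dG\langle r\rangle^{-2}\|\le Cd$ uniformly. The part of $G\langle r\rangle^{-2}$ smoothly cut off from threshold is compact and converges in norm. Hence $G\langle r\rangle^{-2}$ converges in norm to the compact operator $(h_b-1)^{-1}\langle r\rangle^{-2}$ at $\bar R$. A subsequence of the $u$ then converges strongly to a normalized null vector $\varphi_0$ of $h-1$.

The same argument applies to eigenvalues $E<1$ of $h$ or $H$, with $F=0$ and, for $H$, with $W$ replaced by $W+vB$. This has three consequences.

- If $\bar R$ is not critical, no such sequence exists. This gives the gap $(1-c_1,1)$.
- At $R_n$, eigenvalues of $h$ cannot accumulate at 1 from below, since their eigenvectors are orthogonal to the null space. Hence some interval $[1-3c_0,1)$ is free of spectrum. The gap $[1-2c_0,1-c_0]$ survives small perturbations.
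- Near $R_n$ there are at most two orthonormal eigenvectors of the kind considered.

Equation (13) follows from $(E-1)\langle\varphi_0,u\rangle=\langle\varphi_0,(U_R-U_{R_n}+F)u\rangle$. For $h$ it holds without the last error term, which excludes eigenvalues in $(1-c_0,1)$ at small $\Delta>0$.

For existence, project the null space at $R_n$ onto the spectral subspace of $\tilde h$ above $1-2c_0$. By Lemma 2, $\|F\varphi_0\|=o(\omega)$. The Rayleigh quotient on this two-dimensional trial space is therefore $1+b_n\Delta+O(\Delta^2)+o(\omega)$. This is below $1+(1+2\epsilon)\omega$, so the min-max principle gives two eigenvalues. They coincide by time reversal.

For $h$ the term $o(\omega)$ is absent, so there are two eigenvalues below 1 at small $\Delta<0$. The perturbation $vB$ shifts them by $O(v)$. ∎

Let $\varphi(s):\mathbb C^2\to L^2$ be an orthonormal basis of the doublet, chosen so that $\varphi^\dagger\partial_s\varphi=0$. Put $J=(\tilde h-E)^{-1}(1-\varphi\varphi^\dagger)$. Then $\|G\|,\|J\|\le C/\omega$, and

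$$
\varphi=-GW\varphi,\qquad J=G(1-\varphi\varphi^\dagger-WJ),\qquad \partial_s\varphi=-J(\partial_s\tilde h)\varphi .
\tag{14}
$$

Finite propagation speed gives $\|\langle r\rangle^me^{i\tau h_b}\langle r\rangle^{-m}\|\le C\langle\tau\rangle^m$, and likewise for $H$. Write functions of $h_b$ as Fourier integrals. It follows that $\langle r\rangle^mX\langle r\rangle^{-m}$ is bounded by a power of $\ell$ for $X=G,F,\partial_sF$. By Eq. (14) the same holds for $X=J$.

Hence $\varphi$ and $\partial_s\varphi$ are localized, with weighted norms bounded by powers of $\ell$. The first two $s$-derivatives of $f$ and $\varphi$, and the first of $J$, are $\lesssim1$. Finally,

$$
fW\lesssim v^{1/2},\qquad f\varphi\lesssim v^{1/2},\qquad (H-E)\varphi\lesssim v^{1/2}.
\tag{15}
$$

### E. The decay rate

For $E>1$ define

$$
\Gamma=2\pi\,\varphi^\dagger W\,\delta(h_b-E)\,W\varphi .
\tag{16}
$$

This Hermitian $2\times2$ matrix commutes with time reversal, so it is a scalar. By rotational invariance it depends on the nuclear positions only through $R$.

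**Lemma 5.** Let $k=\sqrt{E^2-1}$. Then $\Gamma\le Ce^{-(1-\epsilon')2\pi\zeta/k}$. Moreover, $\ln\Gamma=-(2\pi\zeta/k)[1+o(1)]$ as $v\to0$, uniformly for $d_n/4\le\Delta\le(1+\epsilon)d_n$.

*Proof.* In this proof $\varphi$ denotes one normalized vector of the doublet.

*Upper bound.* Let $g$ be a cutoff on the scale $k^2$, equal to 1 near $E$ and supported within $\epsilon'k^2$ of it. Put $y=g(h_b)W\varphi$ and $\mathcal C(\tau)=\langle y,e^{-i(h_b-E)\tau}y\rangle$, so that $\Gamma=\int\mathcal C\,d\tau$. For $|\tau|\le e^{\epsilon'/k}$ use $|\mathcal C|\le\|y\|^2$ and Lemma 2. For larger $|\tau|$ use Lemma 3 with $x=ck^2$ and large $m$. This gives the upper bound after renaming $\epsilon'$.

*The outgoing wave.* For the lower bound it suffices to treat sequences along which $\varphi\to\varphi_0$. Define

$$
\chi=-(h_b-E-i0)^{-1}W\varphi=-\frac{1-g(h_b)}{h_b-E}W\varphi-i\int_0^\infty e^{-i(h_b-E)\tau}y\,d\tau .
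\tag{17}
$$

The difference $\xi=\chi-\varphi$ equals $(h_b-E-i0)^{-1}F\varphi$. Split it as in Eq. (17) and cut the integral at $\tau_0$. This gives $e^{-r}\xi\lesssim v^{1/2}$.

We have $(h-E)\chi=W\xi$. Applying $\boldsymbol\alpha\cdot\mathbf p+\beta+E-U$ shows that, outside the nuclei, $u=r\chi$ satisfies

$$
u''=\Bigl(\frac{\mathbf L^2}{r^2}+\frac\gamma r-k^2+V_2\Bigr)u+\sigma,\qquad \gamma=2\zeta E .
\tag{18}
$$

Here $u(r)$ takes values in $L^2(S^2;\mathbb C^4)$, whose norm we write as $|\cdot|$, and $\mathbf L$ is the orbital angular momentum. The operator $V_2$ contains the spin terms and all higher multipoles, and $\|V_2\|\le C_0/r^2$. The source is built from $W$, $\nabla W$, $\xi$, and $F\varphi$. Hence $\int e^{Cr}|\sigma|^2dr\lesssim v$ for every $C$.

*Transport through the barrier.* We use an energy functional of the type found in Refs. [24]. Since $|\nabla^2\varphi_0|\le C|\varphi_0|$, unique continuation [25] shows that $\varphi_0$ cannot vanish outside a ball. Fix a sphere on which it is not identically zero, with radius $r_0\ge C_0^2/(2\zeta\epsilon')$ enclosing the nuclei. For a parameter $l>0$, put

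$$
K=\Bigl[\frac{(1+\epsilon')\gamma}r+\frac{l^2}{r^2}-k^2\Bigr]_+,\qquad q=K-\frac\gamma r+k^2 .
$$

Then $q\ge l^2/r^2$ and $(r^2q)'\ge\epsilon'\gamma$.

Let $Y$ solve $Y''=KY$, with $Y(r_0)=1$ and $Y$ equal to a constant $Y_\infty$ at large $r$. The function $Y'^2-KY^2$ is nondecreasing and vanishes at infinity. Thus $\mu=-Y'/Y$ satisfies $0\le\mu\le\sqrt K$, and

$$
Y_\infty\ge\exp\Bigl(-\int_{r_0}^\infty\sqrt K\,dr\Bigr)\ge ck^{2l}e^{-(1+\epsilon')\pi\zeta E/k}.
\tag{19}
$$

Set $w=u/Y$, $\tilde\sigma=\sigma/Y$, and $\mathcal E=|w'|^2+q|w|^2-\langle w,\mathbf L^2w\rangle/r^2$. Equation (18) gives

$$
(r^2\mathcal E)'=(2r+4r^2\mu)|w'|^2+(r^2q)'|w|^2+2r^2\operatorname{Re}\langle w',V_2w+\tilde\sigma\rangle\ge-r^3|\tilde\sigma|^2 .
\tag{20}
$$

The inequality uses $2C_0|w'||w|\le r|w'|^2+C_0^2|w|^2/r$ and the choice of $r_0$.

By elliptic regularity, $\chi\to\varphi_0$ in $H^2$ near the sphere. We can therefore fix $l$, independently of $v$, so that $\mathcal E(r_0)\ge c$. Since $1/Y\le e^{Cr}$, the source in Eq. (20) has integral $\lesssim v$. At $r_2=4\gamma/k^2$ we obtain $\mathcal E(r_2)\ge ck^4$.

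For $r\ge r_2$ we have $\mu=0$, $k^2/2\le q\le k^2$, and $q'\ge0$. Hence

$$
\mathcal E'\ge\frac{2\langle w,\mathbf L^2w\rangle}{r^3}-\frac C{kr^2}\Bigl(\mathcal E+\frac{\langle w,\mathbf L^2w\rangle}{r^2}\Bigr)-r^2|\tilde\sigma|^2\ge-\frac{C\mathcal E}{kr^2}-r^2|\tilde\sigma|^2,
$$

because $kr_2\to\infty$. Gronwall's inequality gives

$$
|u'|^2+k^2|u|^2\ge ck^4Y_\infty^2\qquad(r\ge r_2).
\tag{21}
$$

*Comparison with $\Gamma$.* Take $T=e^{4\pi\zeta/k}$ and $\rho=T^{1-2\epsilon'}$. The first term in Eq. (17) has norm $O(k^{-2})$. The integral up to $T$ has squared norm

$$
\int_{-T}^T(T-|\tau|)\,\mathcal C(\tau)\,d\tau\le T\Gamma+k^{-C}.
$$

By Lemma 3, the rest of the integral is $o(1)$ in the ball $r<\rho$.

The first-order equation $(h_b-E)\chi=-W\varphi$ bounds $\nabla\chi$ in the ball $r<\rho/2$ in terms of $\chi$ in the ball $r<\rho$. Integrating Eq. (21) thus gives

$$
\rho k^4Y_\infty^2\le C(T\Gamma+k^{-C}).
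$$

The left side is exponentially large in $1/k$, so $\Gamma\ge cT^{-2\epsilon'}k^4Y_\infty^2$. Together with Eq. (19) and the arbitrariness of $\epsilon'$, this proves the lemma. ∎

We define $\Gamma_n(R)$ and $E_n(R)$ to be $\Gamma$ and $E$ for $d_n/4\le\Delta\le(1+\epsilon)d_n$. We continue both as constants for larger $\Delta$, and set $\Gamma_n=0$ for smaller $\Delta$. They depend on $v$ and $\epsilon$ through the cutoffs, but not on $\eta$ or $R_{\min}$. Lemmas 4 and 5 give

$$
\Gamma_n=v^{\sqrt{d_n/\Delta}+o(1)}\qquad\bigl(d_n/4\le\Delta\le(1+\epsilon)d_n\bigr).
\tag{22}
$$

The values of $\Gamma$ discarded at $\Delta<d_n/4$ are at most $v^{2-o(1)}$.

### F. Solution of the time-dependent problem

**Proposition.** Let $\nu<1/2$ and let $\epsilon$ be sufficiently small. For every admissible $g$,

$$
N[g]=2\sum_n\int_{t_{\rm in}}^{t_{\rm out}}g(E_n)\,\Gamma_n\exp\Bigl(-\int_{t_{\rm in}}^t\Gamma_n\,dt'\Bigr)dt+O(v^\nu).
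\tag{23}
$$

*Proof.* We first follow one level. Let $t_1$ be the time on the way in at which $\Delta=-\Delta_0$. Let $t_2$ be the first later time at which $\Delta$ returns to $-\Delta_0$ or reaches $(1+\epsilon)d_n$.

*Step 1: an approximate solution.* Let $\vartheta$ be a cutoff as in Lemma 3, equal to 1 on $[1+2x,1+x_0/2]$, and put $F_1=F\vartheta(h_b)$. At each instant define

$$
y=i\int_0^{\tau_0}[Wf]\,[e^{-i(h_b-E)\tau}\vartheta(h_b)]\,[f\varphi]\,d\tau,
\tag{24}
$$

$$
\Sigma=y+vB\varphi-iv\partial_s\varphi,\qquad M=\varphi^\dagger\Sigma,\qquad\varphi_1=-J\Sigma,\qquad\Phi=\varphi+\varphi_1 .
\tag{25}
$$

The two outer factors in Eq. (24) are $\lesssim v^{1/2}$, and all three have $s$-derivatives $\lesssim1$. Hence $y,M,\varphi_1\lesssim v$ and $\partial_s\varphi_1\lesssim v^{1/2}$. Also, $\Phi$ is localized and $f\Phi\lesssim v^{1/2}$.

Let $a(t)\in\mathbb C^2$ solve $i\dot a=(E+M)a$ with $|a(t_1)|=1$. The magnetic term and the rotation of the basis do not contribute to the anti-Hermitian part of $M$. Using $\varphi=-GW\varphi$, we find

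$$
M-M^\dagger=-i\int_{-\tau_0}^{\tau_0}(W\varphi)^\dagger e^{-i(h_b-E)\tau}F_1GW\varphi\,d\tau=-i\Gamma_n+O(v^{3/2}).
\tag{26}
$$

Indeed, extending the integral to the whole line causes a negligible error, and $F_1G$ equals $\vartheta(E)$ at $h_b=E$. Therefore

$$
\frac d{dt}|a|^2=-[\Gamma_n+O(v^{3/2})]\,|a|^2 .
\tag{27}
$$

We let each emitted wave evolve with the barrier Hamiltonian frozen at its time of emission:

$$
\psi_+(t)=i\int_{t_1}^{\min(t,t_2)}e^{-ih_b(t')(t-t')}(F_1\Phi a)(t')\,dt' .
\tag{28}
$$

Comparison with frozen Hamiltonians is also used in Ref. [15].

*Step 2: its error.* We have $(\tilde h-E)\varphi_1=\varphi M-\Sigma$. For $t_1<t<t_2$, direct substitution gives

$$
\begin{aligned}
(i\partial_t-H)(\Phi a+\psi_+)={}&\bigl[iv\partial_s\varphi_1+\varphi_1M-vB\varphi_1+(F-F_1)\Phi\bigr]a\\
&+\varrho-vB\psi_+-(W\psi_+-ya).
\end{aligned}
\tag{29}
$$

Here $\varrho$ is the integral (28) with the extra factor $h_b(t')-h_b(t)$ on the left of the integrand.

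The first three terms are $\lesssim v^{3/2}$. The fourth is negligible by Lemma 2, since $F-F_1$ acts only on energies in $[1,1+2x]$ and $\Phi$ is localized.

Equation (11) and $F_1\Phi\lesssim v^{1/2}$ imply

$$
\langle r\rangle^{-j}e^{-ih_b\tau}F_1\Phi\lesssim v^{1/2}\langle\tau\rangle^{-j}\qquad(j=1,2;\ 0\le\tau\le C/v).
$$

Also $|h_b(t')-h_b(t)|\le Cv|t-t'|\langle r\rangle^{-2}$. Consequently, up to $t_{\rm out}$,

$$
\langle r\rangle^{-1}\psi_+\lesssim v^{1/2},\qquad\varrho\lesssim v^{3/2},\qquad vB\psi_+\lesssim v^{3/2}.
\tag{30}
$$

In $W\psi_+$, the times $\tau=t-t'>\tau_0$ contribute negligibly. For $\tau\le\tau_0$ the integrand factorizes as in Eq. (24), and $a(t-\tau)=e^{iE(t)\tau}a(t)+\tilde O(v)$. Replacing $t'$ by $t$ and $\Phi$ by $\varphi$ changes each factor by $\tilde O(v)$, while at least one factor $\lesssim v^{1/2}$ remains. Thus $W\psi_+-ya\lesssim v^{3/2}$ for $t\ge t_1+\tau_0$. During the initial interval of length $\tau_0$, both terms are $\lesssim v$.

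The time integral of the norm of Eq. (29) is therefore $\lesssim v^{1/2}$. By unitarity, the exact solution $\psi(t)=\mathcal U(t,t_1)\varphi(t_1)a(t_1)$ satisfies

$$
\psi=\varphi a+\psi_++\tilde O(v^{1/2})\qquad(t_1\le t\le t_2).
\tag{31}
$$

After $t_2$ we have $(i\partial_t-H)\psi_+=\varrho-vB\psi_+-W\psi_+$. The last term is $\lesssim v$ for a time $\tau_0$ and negligible afterward. Hence

$$
\mathcal U(t,t_2)\psi_+(t_2)=\psi_+(t)+\tilde O(v^{1/2})\qquad(t_2\le t\le t_{\rm out}).
\tag{32}
$$

This holds however closely the nuclei subsequently approach each other.

*Step 3: the emitted energies.* Extend $g$ smoothly to the real line so that it vanishes below $1-c_1$. Then $g(H_{\rm out})=g(H_{\rm out})Q_{\rm out}$. Writing $g'(\lambda)=\int\hat g(\tau)e^{i\lambda\tau}d\tau$, we have

$$
\partial_sg(H)=\int d\tau\,\hat g(\tau)\int_0^1du\;e^{iu\tau H}(\partial_sH)e^{i(1-u)\tau H}.
$$

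Finite propagation speed gives $\langle r\rangle[\partial_sg(H)]\langle r\rangle\lesssim1$. Next, $\varphi^\dagger(\partial_s\tilde h)\varphi=\partial_sE$, and $\varphi^\dagger(\partial_sF)\varphi\lesssim v^{1/2}$ because $F=f^2$. Together with Eq. (15), these give

$$
\varphi^\dagger[\partial_sg(H)]\varphi=\partial_sg(E)+\tilde O(v^{1/2}).
$$

By Eqs. (30) and (31),

$$
\frac d{dt}\langle\psi,g(H)\psi\rangle=|a|^2\frac d{dt}g(E)+\tilde O(v^{3/2}).
$$

Integrate from $t_1$ to $t_2$ by parts, using Eq. (27). At $t_2$ the component $\varphi a$ accounts for the boundary term $g(E)|a|^2$. Its cross term with $\psi_+$ is $\tilde O(v^{1/2})$ by Eqs. (15) and (30). After $t_2$, the expectation of $g(H)$ in the state (32) changes by $\tilde O(v^{1/2})$, again by Eq. (30). Thus

$$
\langle\psi_+,g(H)\psi_+\rangle_{t_{\rm out}}=\int_{t_1}^{t_2}g(E_n)\,\Gamma_n\,|a|^2dt+\tilde O(v^{1/2}).
\tag{33}
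$$

*Step 4: the sum over all vacuum states.* For a projection $\Pi$, put

$$
\mathcal N(t,\Pi)=\|g(H_{\rm out})^{1/2}Q_{\rm out}\,\mathcal U(t_{\rm out},t)\Pi\|_2^2 .
$$

This quantity is additive over orthogonal projections. By Lemma 1, its square root changes by $O(v)$ when a spectral projection is followed along a gap.

Let $\Pi_n$ project onto the spectrum of $H$ below $1-3c_0/2$ in the $n$th window. By Lemma 4(b), we can follow $\Pi_n$ inside this window and $\bar Q$ outside the windows. At the inner edge, $\bar Q=\Pi_n$. At the outer edge, $\bar Q=\Pi_n+p_n$, where $p_n$ has rank two. By Eq. (15), $p_n=\varphi\varphi^\dagger+\tilde O(v^{1/2})$.

On the way in, each window entered therefore splits off one term $\mathcal N(t_1,p_n)$. On the way out, the projection being followed can only grow at the window edges, and it ends as $\bar Q_{\rm out}$. Since $Q_{\rm out}\bar Q_{\rm out}=0$, this projection has $\mathcal N=O(v^2)$ at every $t\ge0$. We conclude that

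$$
N[g]=\sum_n\mathcal N(t_1,p_n)+O(v),
\tag{34}
$$

where the sum runs over the windows entered and $t_1$ depends on $n$.

It remains to dispose of $\varphi a$ at $t_2$. If $t_2$ is the exit time, this vector lies in the range of $\bar Q$ up to $\tilde O(v^{1/2})$, so it creates no positrons to this accuracy. Otherwise the nuclei have spent a time of at least $cd_n/v$ with $(1+\epsilon/2)d_n\le\Delta\le(1+\epsilon)d_n$. Equation (22) then gives $\int_{t_1}^{t_2}\Gamma_ndt\ge v^{-\epsilon/5}$. Both $a(t_2)$ and the part of the integral (23) beyond $t_2$ are then negligible.

Finally, sum Eq. (33) over two orthonormal choices of $a(t_1)$, insert the solution of Eq. (27), and take $\epsilon$ small. ∎

## III. RESULTS

### A. Pair-creation probabilities

Let $\Lambda_n(\eta)=\int\Gamma_n\,dt$ be the integral of the rate over the trajectory. By Eq. (2),

$$
\Lambda_n(\eta)=\frac2v\int_{R_{\min}}^{R_0}\frac{\Gamma_n(R)\,dR}{\sqrt{(1-R_{\min}/R)\,[\eta+(\eta-1)R_{\min}/R]}} .
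\tag{35}
$$

**Theorem 1.** Under the Assumption, for any $\nu\in(0,1/2)$ and sufficiently small $\epsilon$,

$$
P=2\sum_n\bigl(1-e^{-\Lambda_n}\bigr)+O(v^\nu)
\tag{36}
$$

as $v\to0$, uniformly in $R_{\min}$ and $\eta$. Moreover:

(i) For fixed $R_{\min}$, $P$ tends to twice the number of critical distances larger than $R_{\min}$. The $n$th step of this staircase occurs at

$$
R_n-R_{\min}=\frac{2\pi^2\zeta^2}{b_n\ln^2v}\,[1+o(1)].
\tag{37}
$$

(ii) Let $R_n$ be the smallest critical distance with $R_n\ge R_{\min}$, and put $p=P-2(n-1)$. Then

$$
1-\tfrac12p(\eta)=\bigl[1-\tfrac12p(1)\bigr]_+^{1/\sqrt{2\eta-1}}+O(\ell^{-2}).
\tag{38}
$$

(iii) For all $R_{\min}$ and $\eta_1<\eta_2$, we have $P(\eta_2)\le P(\eta_1)+O(v^\nu)$. If $p(1)$ stays in a compact subset of $(0,2)$, then

$$
P(\eta_1)-P(\eta_2)\ge c\,(\eta_2-\eta_1)-O(v^\nu).
\tag{39}
$$

*Proof.* Equation (36) is Eq. (23) with $g=1$.

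For (i), fix a small $\kappa>0$. If $R_n-R_{\min}\le(1-\kappa)d_n$, Eq. (22) gives $\Lambda_n=O(v^{\kappa/3})$. If $R_n-R_{\min}\ge(1+\kappa)d_n$, it gives $\Lambda_n\ge v^{-c}$.

For (ii), the earlier levels have decayed and the later ones have $\Lambda=0$. Hence $1-p/2=e^{-\Lambda_n}+O(v^\nu)$. If $R_n-R_{\min}>2d_n$, the exponential is negligible for every $\eta$. Otherwise $R_{\min}/R=1-O(\ell^{-2})$ wherever the integrand in Eq. (35) is nonzero, so

$$
\Lambda_n(\eta)=\frac{\Lambda_n(1)}{\sqrt{2\eta-1}}\,[1+O(\ell^{-2})].
$$

Equation (38) follows because $\Lambda e^{-c\Lambda}$ is bounded.

For (iii), the integrand in Eq. (35) decreases with $\eta$, and its logarithmic derivative is at most $-1/(4\eta_{\max})$. Under the stated condition, $\Lambda_ne^{-\Lambda_n}$ is bounded below. ∎

Equation (39) is the first signature of Refs. [8–10]. Its condition can always be met, since $\Lambda_n(1)$ is continuous in $R_{\min}$ and runs from zero to values that diverge as $v\to0$.

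The limiting curve (38) has the slope

$$
(2-p)\ln(1-p/2)
\tag{40}
$$

at $\eta=1$, where $p=p(1)$. This slope is negative throughout the step and approaches $-p$ for small yields. Its largest magnitude is $2/e$, reached at $p=2(1-1/e)$. Neither the nuclear charges nor the multipoles of the potential appear in Eqs. (38) and (40). The rotational and magnetic couplings affect $P$ only within the remainder of Eq. (36).

For fixed $R_{\min}>R_1$ the gap below the continuum never closes, and Lemma 1 gives $P=O(v^2)$. A variation of order one such as Eq. (39) therefore cannot be produced by a slow subcritical collision.

### B. Positron spectra

Admissible weights resolve energy intervals as narrow as any fixed power of $1/\ell$. Equation (23) thus determines the spectrum on scales much finer than $\omega$.

**Theorem 2.** Under the conditions of Theorem 1:

(i) For every $\kappa>0$, the mean number of positrons with kinetic energy outside $[(1-\kappa)\omega,(1+\kappa)\omega]$ is $O(v^c)$ for some $c>0$.

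(ii) Suppose that only the first level dives and that $P(1)$ stays in a compact subset of $\bigl(0,2(1-e^{-2})\bigr)$. Then for every admissible $g$ and $\eta_1<\eta_2$,

$$
N[g](\eta_2)\le e^{-c(\eta_2-\eta_1)}N[g](\eta_1)+O(v^\nu).
\tag{41}
$$

*Proof.* For (i), we may take $\kappa$ small. Choose $g$ equal to 0 within $\kappa\omega/2$ of $1+\omega$, and equal to 1 at distances greater than $\kappa\omega$. By Eq. (22), emission at $\Delta\le(1-\kappa/4)d_n$ contributes $O(v^c)$ to Eq. (23). The survival factor is negligible once $\Delta$ has reached $[1+\min(\kappa/4,\epsilon)]d_n$. Between these values $g(E_n)=0$, by Eq. (13).

For (ii), let $I(R)$ be the integral of $\Gamma_1$ over the time from closest approach to the distance $R$. Each distance is passed twice, with survival factors $e^{-\Lambda_1/2\pm I}$. Equation (23) becomes

$$
N[g]=4\int g(E_1(R))\,e^{-\Lambda_1/2}\cosh I(R)\,I'(R)\,dR+O(v^\nu).
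\tag{42}
$$

The hypothesis implies $\Lambda_1(\eta)\le\Lambda_1(1)\le2-c$ and $R_1-R_{\min}=O(\ell^{-2})$. By Eq. (35), each of $\Lambda_1$, $I$, and $I'$ has the logarithmic $\eta$-derivative $-[1+O(\ell^{-2})]/(2\eta-1)$. The weight multiplying $g$ in Eq. (42) therefore has the logarithmic derivative

$$
-\frac{1-\Lambda_1/2+I\tanh I+O(\ell^{-2})}{2\eta-1}\le-c .
$$

Since $E_1(R)$ does not depend on $\eta$, integration over $\eta$ gives Eq. (41). ∎

Part (ii) is the second signature. It orders the whole spectrum, including its peak, for head-on yields below $2(1-e^{-2})\approx1.73$. Part (i) shows that the positrons form a line at the kinetic energy $2\pi^2\zeta^2/\ln^2v$. To leading order this energy is the same for every diving level and does not depend on how deeply the level dives.

## IV. CONCLUSION

We have derived the total pair yield and the positron spectrum for slow collisions in the full two-center Coulomb field, with errors controlled uniformly through the supercritical transition. This establishes spontaneous vacuum decay for the long-range field of colliding nuclei, which the theorem of Ref. [15] does not cover, and it includes the regime of partial decay. In that regime both signatures studied numerically in Refs. [8–13] are proved, and the first takes the closed form (38).

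The results concern the external-field model (3), without retardation or radiative corrections, and rest on the assumption of simple transversal diving. We have determined the exponent of the rate (16), but not its prefactor.

The results are also asymptotic. Real collisions near the Coulomb barrier have $v\approx0.1$, for which $\omega$ is not small. At $R_{\min}=17.5$ fm, the static estimate accounts for about 27% of the computed head-on yield for U–U and about 78% for Cm–Cm [6]. Predictions at those velocities still require numerical calculations such as those of Refs. [10–13].
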